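# Conformally Kähler Einstein-Weyl manifolds: a short proof and an exceptional dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Jelonek's classification of compact conformally Kähler Einstein-Weyl manifolds with Hermitian Ricci tensor in real dimension at least six. In dimension four, where the classification was also asserted, we prove it under one additional condition and show that it is false without that condition.

## 0. Introduction

This paper concerns Einstein-Weyl structures $(M,[g],D)$ on a compact Kähler manifold $(M,g,J)$ of real dimension $n=2m\ge4$ for which the Ricci tensor of $D$ is $J$-invariant. Jelonek's theorem [J, Theorem 3.2] makes two assertions about such a structure when it is not conformally Einstein. First, $g$ has a special Kähler-Ricci potential. Second, $M$ is $\mathbb{CP}^m$ or a bundle $\mathbb P(L\oplus\mathcal O)$ over a Kähler-Einstein manifold of positive scalar curvature.

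We prove this in full for $n\ge6$ (Theorem 2.2). **For $n=4$ the theorem cannot be proved as stated, because both assertions are false** (Theorems 5.2 and 5.3). In that dimension we prove it under an extra condition, which is necessary and sufficient for the potential of the Einstein-Weyl Killing field to be special.

The main point is that the Gauduchon metric equals $g/(1+\tau^2)$ for a Killing potential $\tau$. The Einstein-Weyl equation then becomes a single identity (2.1) between $(1,1)$-forms. Its exterior derivative shows that $\tau$ is special, and its value along one level set of $\tau$ shows that the base is Einstein with positive scalar curvature. The proof in [J] uses Gray manifolds, a conserved combination of Ricci eigenvalues, the Derdziński-Maschler classification [D-M], and the curvature formulas of Bérard Bergery's metrics. We use none of these. Apart from textbook facts, the proof needs only the two classical theorems stated in Section 1.

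Several ideas come from earlier work. The beginning of Proposition 2.1, up to the first integral, follows [J], which also finds the sign of the base curvature at a maximum point. Differentiating a Ricci form identity and wedging with $d\tau$ is a device of [ACG1], in the form given in [Ma, Proposition 3.3]. The results of Section 3 are contained in [D-M]; we reprove them by an elementary case of the method of [BB]. Examples with large symmetry are found in [MPPS], [WW] and [Bo]. Dimension four is known to be exceptional for conformally Einstein Kähler metrics [CLW] and for Ricci-Hessian equations [D-P].

Section 1 fixes notation. In Section 2 we construct $\tau$ and prove that it is special. Section 3 identifies the complex manifold $M$, and Section 4 treats the base. Section 5, which is not used in the proof, contains the counterexamples.

## 1. Einstein-Weyl geometry and Killing fields

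All manifolds are connected. A Weyl connection on $(M,[g])$ is a torsion-free connection $D$ such that $Dg_0=-2\theta\otimes g_0$, where the 1-form $\theta$ depends on $g_0\in[g]$. The skew part of its Ricci tensor $\mathrm{Ric}^D$ is a nonzero constant multiple of $d\theta$. Modulo multiples of $g_0$, the symmetric part is
$$\mathrm{Ric}_{g_0}-(n-2)(\mathrm{Sym}\,\nabla^{g_0}\theta-\theta\otimes\theta).$$
The structure is *Einstein-Weyl* if this tensor is a functional multiple of $g_0$. In that case, for Hermitian $g_0$, the tensor $\mathrm{Ric}^D$ is $J$-invariant exactly when $d\theta$ is.

**Theorem 1.1** (Gauduchon [G], Tod [T]). *A compact Einstein-Weyl manifold has a metric $g_0\in[g]$ for which the vector field $\xi$ defined by $\theta=g_0(\xi,\cdot)$ is Killing.*

**Theorem 1.2** (Lichnerowicz [L]). *On a compact Kähler manifold with $m\ge2$, conformal vector fields are Killing and holomorphic.*

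We call $g_0$, or any constant multiple of it, the Gauduchon metric, and write $g=f^2g_0$ with $f>0$. The symbols $\nabla$, $\mathrm{Ric}$, $\flat$ and $\Delta=\operatorname{tr}\nabla d$ refer to $g$. Modulo multiples of $g$ we have $\mathrm{Ric}_{g_0}=\mathrm{Ric}+(n-2)f^{-1}\nabla df$ [B, 1.159]. So when $\xi$ is Killing for $g_0$, the Einstein-Weyl equation reads
$$\mathrm{Ric}+(n-2)(f^{-1}\nabla df+\theta\otimes\theta)=\lambda g,\qquad\lambda\in C^\infty(M).\tag{1.1}$$

To a $J$-invariant symmetric tensor $S$ we attach the form $S(J\cdot,\cdot)$. Thus $g$ gives the Kähler form $\omega$, and $\mathrm{Ric}$ gives the closed form $\rho=-\frac12dd^c\log\det(g_{j\bar k})$, where $d^cu=-du\circ J$.

For a holomorphic Killing field $\xi\not\equiv0$ of $g$ put
$$v=-J\xi,\qquad Q=g(\xi,\xi),\qquad U=\{Q>0\}.$$
The endomorphism $\nabla v$ is symmetric and commutes with $J$. The components of $M\setminus U$ are proper complex submanifolds with tangent spaces $\ker\nabla v$, so $U$ is connected and dense.

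If $v=\nabla\tau$, then $\tau$ is called a *Killing potential*. In this case $\xi^\flat=d^c\tau$. The tensors $2\nabla d\tau$ and $d\tau\otimes d\tau+d^c\tau\otimes d^c\tau$ give the forms $dd^c\tau$ and $d\tau\wedge d^c\tau$, and
$$i_\xi\omega=-d\tau,\qquad i_\xi dd^c\tau=-2\nabla d\tau(v,\cdot)=-dQ.\tag{1.2}$$

## 2. The Kähler-Ricci potential

**Proposition 2.1.** *Let $(M,g,J)$ be compact Kähler, $m\ge2$, and let $(M,[g],D)$ be Einstein-Weyl, not conformally Einstein, with $J$-invariant $\mathrm{Ric}^D$. After a constant rescaling of $g_0$, the field $\xi$ has a nonconstant Killing potential $\tau$ such that $f^2=1+\tau^2$ and*
$$\rho+(m-1)\left(dd^c\log f+f^{-2}\,d\tau\wedge d^c\tau\right)=\lambda\omega.\tag{2.1}$$
*Conversely, a Killing potential satisfying (2.1) with $f^2=1+\tau^2$ determines an Einstein-Weyl structure on $[g]$ with $J$-invariant Ricci tensor.*

*Proof.* Since $g_0$ is not Einstein, $\xi\not\equiv0$. By Theorem 1.2 it is a holomorphic Killing field of $g$. It preserves both $g$ and $g_0$, so $\xi f=0$.

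We have $\theta=f^{-2}\xi^\flat$, and both $d\theta$ and $d\xi^\flat$ are $J$-invariant. Hence so is $df\wedge\xi^\flat$. For $X\perp v,\xi$ this gives
$$Q\,df(X)=(df\wedge\xi^\flat)(X,\xi)=(df\wedge\xi^\flat)(JX,J\xi)=0.$$
Thus $df=p\,v^\flat$ on $U$ for some function $p$. As $v^\flat$ is closed, also $dp=q\,v^\flat$. By (1.1) the tensor
$$f^{-1}\nabla df+\theta\otimes\theta=f^{-1}p\,\nabla v^\flat+f^{-1}q\,v^\flat\otimes v^\flat+f^{-4}\xi^\flat\otimes\xi^\flat\tag{2.2}$$
is $J$-invariant, so $q=f^{-3}$. It follows that $d(p^2+f^{-2})=0$. Replacing $g_0$ by $c^{-2}g_0$ replaces $(f,v,p)$ by $(cf,c^2v,p/c)$, so we may assume $p^2+f^{-2}=1$.

Put $\tau=fp$. Then
$$d\tau=(p^2+f^{-2})v^\flat=v^\flat,\qquad\tau^2=f^2-1.$$
The function $\tau$ extends smoothly to $M$. Indeed, for a small ball $B$ the set $B\cap U$ is connected, so there $\tau$ agrees with a primitive of $v^\flat$ defined on $B$.

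Twice the form attached to (2.2) is now
$$\tau f^{-2}dd^c\tau+2f^{-4}d\tau\wedge d^c\tau=dd^c\log f+f^{-2}d\tau\wedge d^c\tau.\tag{2.3}$$
Hence (1.1) is equivalent to (2.1).

For the converse take $g_0=f^{-2}g$ and $\theta=f^{-2}d^c\tau$. The dual field $J\nabla\tau$ is Killing for $g_0$, equation (1.1) holds by the same computation, and $d\theta=dd^c\arctan\tau$ is $J$-invariant. ⋄

*Definition* ([D-M]). A nonconstant Killing potential $\tau$ is a *special Kähler-Ricci potential* if, on $U$, the endomorphisms $\nabla v$ and $\mathrm{Ric}$ act as scalars on $\{v,\xi\}^\perp$.

For such a potential $v$ is also an eigenvector of both endomorphisms. In particular $dQ\wedge d\tau=0$, by (1.2).

**Theorem 2.2.** *Let $(M,g,J)$ be a compact Kähler manifold of real dimension $n=2m\ge4$. Let $(M,[g],D)$ be an Einstein-Weyl structure with $J$-invariant Ricci tensor which is not conformally Einstein, and let $\tau$ be as in Proposition 2.1. If $n=4$, assume also that $dQ\wedge d\tau=0$.*

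*Then $\tau$ is a special Kähler-Ricci potential. Moreover, $M$ is biholomorphic to $\mathbb{CP}^m$ or to $\mathbb P(L\oplus\mathcal O)$, where $L$ is a holomorphic line bundle over a compact Kähler-Einstein manifold of positive scalar curvature.*

*Proof.* The exterior derivative of (2.1) is
$$d\lambda\wedge\omega=-(m-1)f^{-2}\,d\tau\wedge dd^c\tau.\tag{2.4}$$
Hence $d\tau\wedge d\lambda\wedge\omega=0$. For $m\ge3$ multiplication by $\omega$ is injective on 2-forms, so $d\lambda\wedge d\tau=0$. For $m=2$ we insert $\xi$ into (2.4), using $\xi\lambda=0$ and (1.2), and get $d\lambda\wedge d\tau=f^{-2}dQ\wedge d\tau=0$.

On $U$ we may therefore write $d\lambda=-2(m-1)f^{-2}\phi\,d\tau$, and differentiation gives $d\phi\wedge d\tau=0$. Now (2.4) says that
$$d\tau\wedge(dd^c\tau-2\phi\,\omega)=0.$$
The form in parentheses is $J$-invariant, so its product with $d^c\tau$ vanishes too. Consequently
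$$dd^c\tau=2\phi\,\omega+\chi\,d\tau\wedge d^c\tau\tag{2.5}$$
for a function $\chi$ on $U$. By (2.1) and (2.3), $\rho$ is also a combination of $\omega$ and $d\tau\wedge d^c\tau$. Thus $\tau$ is special.

The remaining assertions are Propositions 3.2 and 4.1 below. ⋄

## 3. The complex manifold

In this section and the next, $\tau$ is as in Theorem 2.2.

**Lemma 3.1.** *The function $\tau$ has exactly two critical manifolds, its minimum set $N_-$ and its maximum set $N_+$. Each is a point or a complex hypersurface. For some constant $a>0$, the flow of $\xi$ has period $2\pi/a$ and $\nabla v=\mp a\,\mathrm{Id}$ on the normal spaces of $N_\pm$.*

*Proof.* Let $v(x)=0$ and $H=(\nabla v)_x\ne0$. If $HX\ne0$, then $t^{-1}v(\exp_xtX)\to HX$ as $t\to0$. Since $\tau$ is special, it follows in the limit that $HX$ is an eigenvector of $H$ and that $H$ is scalar on $\{HX,JHX\}^\perp$.

By the first property, $H$ acts on its image as a scalar $a_x\ne0$. By the second, $H=a_x\mathrm{Id}$ as soon as the image has complex dimension greater than one. So each critical manifold is a point or a hypersurface, and is a source or a sink of $v$.

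The basins of the sinks divide the connected set $U$ into disjoint nonempty open sets. Hence there is only one sink, and likewise only one source.

Finally, the isometry $\exp(t\xi)$ is the identity exactly when its differential $e^{tJH}$ at $x$ is, that is, when $ta_x\in2\pi\mathbb Z$. So $a=|a_x|$ does not depend on $x$. ⋄

By the lemma, $e^{a(t+is)}\cdot x=\exp(tv+s\xi)(x)$ defines a holomorphic action of $\mathbb C^*$ on $M$.

**Proposition 3.2.** *The set $U$ is equivariantly biholomorphic to the complement of the zero section in a holomorphic line bundle $\pi:L\to N$, with $N$ compact. The manifold $M$ is $\mathbb P(L\oplus\mathcal O)$ or $\mathbb{CP}^m$.*

*Proof.* Near a fixed point, averaging a holomorphic chart over the circle makes the action linear. In such a chart at a point of $N_\mp$, the element $\zeta\in\mathbb C^*$ multiplies the normal coordinates by $\zeta^{\pm1}$ and fixes the others.

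Let $\hat M$ be obtained by blowing up those of $N_\pm$ which are points. Its fixed set consists of two hypersurfaces $\hat N_\mp$. They are covered by polydisc charts in which
$$\zeta\cdot(z,w)=(z,\zeta^{\pm1}w),\qquad z\in\mathbb C^{m-1},\ w\in\mathbb C.$$

Let $N=\hat N_-$ and let $L$ be its normal bundle. For $x\notin\hat N_+$ the point $\zeta\cdot x$ enters one of these charts as $\zeta\to0$. So we can define an equivariant holomorphic map
$$\Psi:\hat M\setminus\hat N_+\to L,\qquad\Psi(x)=\frac{d}{d\zeta}\Big|_{\zeta=0}\zeta\cdot x.$$
In the charts $\Psi$ is the identity, so it maps a neighbourhood of $N$ biholomorphically onto a neighbourhood of the zero section. Small $\zeta$ move any point into these neighbourhoods. Hence $\Psi$ is a biholomorphism.

The same argument for the inverse action identifies $\hat M\setminus\hat N_-$ with the normal bundle of $\hat N_+$. The two line bundles are associated with the principal bundle $U\to U/\mathbb C^*=N$ by mutually inverse characters. So the second is $L^{-1}$, and $\hat M=\mathbb P(L\oplus\mathcal O)$.

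Suppose that a point was blown up; by symmetry let it be $N_-$. Then $N=\mathbb{CP}^{m-1}$ and $L=\mathcal O(-1)$, so $\hat M$ is the one-point blow-up of $\mathbb{CP}^m$, with exceptional divisor $\hat N_-$. The normal bundle of $\hat N_+$ is $\mathcal O(1)$, so $N_+$ was not blown up. Thus $M=\mathbb{CP}^m$. ⋄

## 4. The Ricci tensor of the base

**Proposition 4.1.** *The manifold $N$ carries a Kähler-Einstein metric of positive scalar curvature.*

*Proof.* The flow of $v$ identifies $U$ with the product of $\mathbb R$ and any regular level of $\tau$, so these levels are connected. Hence $Q$, $\phi$ and $\lambda$ are smooth functions of $\tau\in I=(\min\tau,\max\tau)$. Choose a positive function $r$ on $I$ with $r'/r=2\phi/Q$, and put
$$\eta=Q^{-1}d^c\tau,\qquad\omega_H=\omega-d\tau\wedge\eta.$$
By (2.5) and (1.2) we have $Q'=2\phi+\chi Q$. Therefore
$$d\eta=\frac{r'}r\,\omega_H,\qquad d\omega_H=\frac{r'}r\,d\tau\wedge\omega_H.$$
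So $\omega_H/r$ is a closed nonnegative $(1,1)$-form whose kernel is spanned by $v$ and $\xi$. It thus equals $\pi^*\omega_N$ for a Kähler form $\omega_N$ on $N$. Since $d\eta=r'\pi^*\omega_N$ is closed, $r''=0$, and $r$ is bounded.

Take a local holomorphic fibre coordinate $w$ with $dw(v)=1$. Then
$$\omega^m=m\,Q\,r^{m-1}\,\tfrac i2\,dw\wedge d\bar w\wedge\pi^*\omega_N^{m-1},$$
and so $\pi^*\rho_N=\rho+\frac12dd^c\log(Qr^{m-1})$. Together with (2.1) this gives
$$\pi^*\rho_N=\lambda\omega-(m-1)f^{-2}d\tau\wedge d^c\tau+dd^c\Phi(\tau),\qquad\Phi=\tfrac12\log\left(Q\,r^{m-1}f^{2-2m}\right).$$

At both ends of $I$ we have $Q\to0$, so $\Phi$ attains a maximum at some $t_0\in I$. At the points of the level $\tau=t_0$,
$$\pi^*\rho_N=\lambda\omega-c\,d\tau\wedge d^c\tau,\qquad c=(m-1)f^{-2}-\Phi''(t_0)>0.$$
Evaluation on $(v,\xi)$ gives $\lambda=cQ>0$, and hence $\pi^*\rho_N=\lambda\omega_H$ there. This level projects onto $N$, so $\rho_N=\lambda(t_0)r(t_0)\,\omega_N$. ⋄

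This completes the proof of Theorem 2.2.

## 5. Dimension four

The relation $dQ\wedge d\tau=0$ is claimed for all $n\ge4$ in [J, (3.8)]. However, the $dQ$ term in [J, (3.5)] has the wrong sign. Once the sign is corrected, that computation gives only $(n-4)\,dQ\wedge d\tau=0$. We now show that the gap cannot be filled. Throughout this section $m=2$ and $f^2=1+\tau^2$.

Call a compact Kähler surface *symmetric toric* if it has

- an effective isometric Hamiltonian action of a 2-torus $T$, and
- a holomorphic isometric involution $\iota$ which acts as $-1$ on $\mathfrak t=\operatorname{Lie}T$ and fixes a point $o$ of a two-dimensional orbit.

Then $d\iota_o=-\mathrm{Id}$. The torus $T$ is maximal in the isometry group, since a larger torus would fix the isolated fixed points of $T$ and embed in $SO(4)$. So every Killing field can be moved into $\mathfrak t$ by a holomorphic isometry.

**Lemma 5.1.** *On a symmetric toric surface, let $\tau$ be the $\iota$-odd potential of a nonzero $\xi\in\mathfrak t$, and suppose that (2.1) holds. Then at $o$ the Ricci tensor has two distinct eigenvalues, with eigenspaces $\operatorname{span}(v,\xi)$ and $\{v,\xi\}^\perp$. The metric is not conformally Einstein.*

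*Proof.* At $o$ we have $\tau=0$ and $d\tau\neq0$, and (2.1) gives $\rho=\lambda\omega-2\,d\tau\wedge d^c\tau$. This proves the first claim.

If $\sigma^{-2}g$ is Einstein, then $\mathrm{Ric}+2\sigma^{-1}\nabla d\sigma$ is a multiple of $g$. So $J\nabla\sigma$ is Killing, and we may assume that it lies in $\mathfrak t$. Then $\sigma-\sigma(o)$ is $\iota$-odd, so its Hessian vanishes at $o$. This contradicts the first claim. ⋄

The first example is explicit. It uses the ambitoric ansatz of [ACG2].

**Theorem 5.2.** *There is a Kähler metric on $S^2\times S^2$ which is not conformally Einstein and has no special Kähler-Ricci potential, but whose conformal class carries an Einstein-Weyl structure with $J$-invariant Ricci tensor.*

*Proof.* Put
$$A=\cos2x-x\sin2x,\qquad B=\cos2y-y\sin2y.$$
The first positive zero $\ell$ of $A$ is simple, and $\ell<\pi/4$. For $|x|,|y|<\ell$ set
$$\psi=x+y,\qquad\tau=\tan\psi,\qquad f=1/\cos\psi,\qquad\nu=f\sin(x-y),$$
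$$W=\cos2x+\cos2y=2\cos\psi\cos(x-y),$$
$$\eta_1=ds+\cos2y\,dt,\qquad\eta_2=ds-\cos2x\,dt.$$
Both $f$ and $W$ are smooth and positive on the closed square. Define
$$g=f^2\left(W\Big(\frac{dx^2}A+\frac{dy^2}B\Big)+\frac{A\eta_1^2+B\eta_2^2}W\right),$$
$$\omega=f^2(dx\wedge\eta_1+dy\wedge\eta_2)=d\tau\wedge ds+d\nu\wedge dt.$$

*The metric is Kähler.* The almost complex structure defined by $g$ and $\omega$ has $d^cx=A\eta_1/W$ and $d^cy=B\eta_2/W$. Hence $ds=d^cu_1$ and $dt=d^cu_2$, where
$$du_1=\frac{\cos2x}A\,dx+\frac{\cos2y}B\,dy,\qquad du_2=\frac{dx}A-\frac{dy}B.$$
So $u_1+is$ and $u_2+it$ are holomorphic coordinates, $g$ is Kähler, and $\tau,\nu$ are Killing potentials of $\partial_s,\partial_t$. From $d\tau\wedge d\nu=f^4AB\,du_1\wedge du_2$ we get $\rho=-\frac12dd^c\log(f^4AB)$.

*Equation (2.1) holds.* Its left side equals $-\frac12dd^c\log(AB)-\tau\,dd^c\psi$. For functions $p(x)$, $q(y)$ and $R=(p+q)/W$ we have
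$$(p\eta_1+q\eta_2)/W=R\eta_1-q\,dt=R\eta_2+p\,dt.$$
The differential of this form is therefore $R_x\,dx\wedge\eta_1+R_y\,dy\wedge\eta_2$. Apply this with $(p,q)=(A',B')$ and $(p,q)=(A,B)$. It shows that (2.1) holds provided $\partial_x-\partial_y$ annihilates $\big(A'+B'+2\tau(A+B)\big)/W$.

Now
$$\tfrac12A'\cos\psi+A\sin\psi=\sin(y-x)-x\cos(x-y)-\tfrac12\sin2x\cos\psi.$$
Adding the same identity with $x$ and $y$ exchanged gives
$$\big(A'+B'+2\tau(A+B)\big)/W=-(\tau+f^2\psi).$$
This depends only on $x+y$, as required.

*The metric closes up.* Let $c=2/|A'(\ell)|$ and $\vartheta_1,\vartheta_2\in\mathbb R/2\pi\mathbb Z$. Then $h_1=dx^2/A+c^2A\,d\vartheta_1^2$ is a smooth metric of revolution on $S^2$. On this sphere $x$ is smooth, and so is $F(x)\,d\vartheta_1$ for any smooth $F$ with $F(\pm\ell)=0$. Define $h_2$ likewise from $y$ and $\vartheta_2$.

Substitute $s=c\cos2\ell\,(\vartheta_1+\vartheta_2)$ and $t=c(\vartheta_1-\vartheta_2)$. Then $\eta_j=cW\,d\vartheta_j+\gamma$, where
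$$\gamma=c(\cos2\ell-\cos2x)\,d\vartheta_1+c(\cos2\ell-\cos2y)\,d\vartheta_2$$
is smooth on $S^2\times S^2$. Hence
$$f^{-2}g=W(h_1+h_2)+2c(A\,d\vartheta_1+B\,d\vartheta_2)\gamma+(A+B)\gamma^2/W$$
is smooth there, and so is $f^{-2}\omega=cW(dx\wedge d\vartheta_1+dy\wedge d\vartheta_2)+d\psi\wedge\gamma$. The form $\omega^2/2$ is $2f^4W\cos2\ell$ times the volume form of $h_1+h_2$, so it vanishes nowhere. Thus the Kähler structure extends to $S^2\times S^2$.

The surface is symmetric toric: $\iota$ changes the signs of $x,y,\vartheta_1,\vartheta_2$, and $o$ is the origin. Proposition 2.1 gives the Einstein-Weyl structure, and by Lemma 5.1 it is not conformally Einstein.

*There is no special potential.* Suppose that $\sigma$ is one. We may assume $\sigma=c_1\tau+c_2\nu$. At $o$ the vector $\nabla\sigma$ is a Ricci eigenvector and $\nabla\nu\perp v,\xi$, so $c_1c_2=0$ by Lemma 5.1. Then $\sigma$ vanishes along one of the diagonals $y=\mp x$. Since $d|\nabla\sigma|^2\wedge d\sigma=0$, the length $|\nabla\sigma|$ is a nonzero constant along that open diagonal. But the diagonal ends at fixed points of $T$, where $\nabla\sigma=0$. ⋄

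The list of complex manifolds also fails in dimension four. We show this by the deformation method of [L-S]. As in [CLW], we first solve a scalar equation and then adjust the Kähler class. The function $k$ below has an analogue in [D-P].

**Theorem 5.3.** *The blow-up $M$ of $\mathbb{CP}^2$ at three non-collinear points has a Kähler metric which is not conformally Einstein and whose conformal class carries an Einstein-Weyl structure with $J$-invariant Ricci tensor. Since $b_2(M)=4$, this surface is neither $\mathbb{CP}^2$ nor a $\mathbb{CP}^1$-bundle over a curve.*

*Proof.* Let $G$ be generated by the standard torus $T$ and the Cremona involution $\iota(z_1,z_2)=(1/z_1,1/z_2)$. There is a Kähler form $\omega_0$ on $M$ equal to its Ricci form [S], [T-Y], and it can be chosen $G$-invariant [B-M]. Every $G$-invariant Kähler metric is symmetric toric.

Let $V$ be the space of $G$-invariant primitive harmonic $(1,1)$-forms of $\omega_0$, so that $H^2(M,\mathbb R)^G=\mathbb R[\omega_0]\oplus V$. Fix $0\ne X\in\mathfrak t$. For small $h\in V$ and a small $G$-invariant function $u$ of mean zero, put $\omega=\omega_0+h+dd^cu$. Let $\tau$ be the $\iota$-odd potential of $\varepsilon X$ with respect to $\omega$. By Proposition 2.1 and Lemma 5.1 it suffices to solve (2.1) with $\varepsilon\ne0$.

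*The scalar equation.* For $b\in\mathbb R$ let $k(\tau)=-b(\tau+f^2\arctan\tau)$, so that $f^2k''=2k$. Consider
$$\mathrm{Scal}_\omega+2k'(\tau)+2\tau f^{-2}k(\tau)=0.\tag{5.1}$$
This holds at $(\varepsilon,h,u,b)=(0,0,0,1)$. There its linearization in $(u,b)$ is $-\Delta(\Delta+2)\dot u-4\dot b$.

By Matsushima's theorem (see [B]), the kernel of $\Delta+2$ consists of Killing potentials of mean zero. A $T$-invariant one belongs to an element of $\mathfrak t$, by maximality of $T$, and so is $\iota$-odd. Hence on $G$-invariant functions the linearization is an isomorphism $C^{4,\alpha}_0\oplus\mathbb R\to C^{0,\alpha}$, where the subscript means mean zero. The implicit function theorem gives solutions $(u,b)$ of (5.1) depending smoothly on small $(\varepsilon,h)$. They are smooth by elliptic regularity.

*Two closed forms.* For these solutions define
$$z=f^{-2}(\Delta\tau-2\tau f^{-2}Q-k),\qquad\lambda=f^{-2}Q-\tfrac12k'+\tfrac12\tau z,$$
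$$E=\rho+dd^c\log f+f^{-2}d\tau\wedge d^c\tau-\lambda\omega.$$
We want $E=0$. By (2.3) and (5.1), $E$ is trace-free. Thus $E\wedge\omega=0$ and $E\wedge E=-|E|^2\omega^2$, with a suitable normalization of the norm.

On a Kähler surface, the form $\beta$ attached to a $J$-invariant symmetric tensor $S$ satisfies
$$d\tau\wedge\beta=\left(\tfrac12(\operatorname{tr}S)\,d\tau-S(v,\cdot)\right)\wedge\omega,$$
as one sees by diagonalizing $S$. Combine this with (1.2), (2.3) and the Bochner identity $2\,\mathrm{Ric}(v,\cdot)=-d\Delta\tau$. We obtain
$$2\,d\tau\wedge E=\left(d\Delta\tau-2\tau f^{-2}dQ-4f^{-4}Q\,d\tau+2\lambda\,d\tau\right)\wedge\omega=(f^2dz+3\tau z\,d\tau)\wedge\omega,$$
$$2\,dE=2\left(f^{-2}(dQ-\Delta\tau\,d\tau)-d\lambda\right)\wedge\omega=-(\tau\,dz+3z\,d\tau)\wedge\omega.$$
The last step uses $f^2k''=2k$. It follows that the $(1,1)$-forms
$$\Omega_1=2\tau E-z\,\omega,\qquad\Omega_2=2(1-\tau^2)E+(3\tau+\tau^3)z\,\omega$$
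are closed.

*Choice of the Kähler class.* Since $z$ is $\iota$-odd, $\int\Omega_1\wedge\omega=0$. The Hodge index theorem gives $\int\Omega_1^2\le0$.

The form $\Omega_2$ is $G$-invariant. For $\varepsilon=0$ it equals $2(\rho-b\omega)$, and the $V$-component of its class is $-2bh$. By the implicit function theorem we can choose $h=h(\varepsilon)$, with $h(0)=0$, so that $[\Omega_2]\in\mathbb R[\omega_0]$. Then $\int\Omega_2^2\ge0$.

These two inequalities read
$$\int z^2\,\omega^2\le4\int\tau^2|E|^2\,\omega^2,\qquad4\int(1-\tau^2)^2|E|^2\,\omega^2\le\int(3\tau+\tau^3)^2z^2\,\omega^2.$$
As $\max|\tau|\to0$ with $\varepsilon$, they force $E=0$ for all small $\varepsilon$. ⋄

## References

[ACG1] V. Apostolov, D. M. J. Calderbank, P. Gauduchon, *Hamiltonian 2-forms in Kähler geometry, I: General theory*, J. Differential Geom. **73** (2006), 359–412.

[ACG2] V. Apostolov, D. M. J. Calderbank, P. Gauduchon, *Ambitoric geometry I: Einstein metrics and extremal ambikähler structures*, arXiv:1302.6975.

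[B] A. Besse, *Einstein manifolds*, Springer, 1987.

[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. **98** (1973), 480–497.

[B-M] S. Bando, T. Mabuchi, *Uniqueness of Einstein Kähler metrics modulo connected group actions*, Adv. Stud. Pure Math. **10** (1987), 11–40.

[Bo] G. Bonneau, *Compact Einstein-Weyl four-dimensional manifolds*, arXiv:gr-qc/9806037.

[CLW] X. X. Chen, C. LeBrun, B. Weber, *On conformally Kähler, Einstein manifolds*, J. Amer. Math. Soc. **21** (2008), 1137–1168.

[D-M] A. Derdziński, G. Maschler, *Special Kähler-Ricci potentials on compact Kähler manifolds*, J. reine angew. Math. **593** (2006), 73–116.

[D-P] A. Derdziński, P. Piccione, *Special Ricci-Hessian equations on Kähler manifolds*, arXiv:2311.01345.

[G] P. Gauduchon, *La 1-forme de torsion d'une variété hermitienne compacte*, Math. Ann. **267** (1984), 495–518.

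[J] W. Jelonek, *Compact conformally Kähler Einstein-Weyl manifolds*, arXiv:1106.2761.

[L] A. Lichnerowicz, *Géométrie des groupes de transformations*, Dunod, Paris, 1958.

[L-S] C. LeBrun, S. R. Simanca, *Extremal Kähler metrics and complex deformation theory*, Geom. Funct. Anal. **4** (1994), 298–336.

[Ma] G. Maschler, *Special Kähler-Ricci potentials and Ricci solitons*, Ann. Global Anal. Geom. **34** (2008), 367–380.

[MPPS] A. B. Madsen, H. Pedersen, Y. S. Poon, A. Swann, *Compact Einstein-Weyl manifolds with large symmetry group*, Duke Math. J. **88** (1997), 407–434; corrigendum, **100** (1999), 167.

[S] Y.-T. Siu, *The existence of Kähler-Einstein metrics on manifolds with positive anticanonical line bundle and a suitable finite symmetry group*, Ann. of Math. **127** (1988), 585–627.

[T] K. P. Tod, *Compact 3-dimensional Einstein-Weyl structures*, J. London Math. Soc. (2) **45** (1992), 341–351.

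[T-Y] G. Tian, S.-T. Yau, *Kähler-Einstein metrics on complex surfaces with $C_1>0$*, Comm. Math. Phys. **112** (1987), 175–203.

[WW] J. Wang, M. Y. Wang, *Einstein metrics on $S^2$-bundles*, Math. Ann. **310** (1998), 497–526.
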